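# Existence results for the inertial Cahn–Hilliard equation with singular potentials in three and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cahn–Hilliard equation with an inertial term and without viscosity, in a bounded domain of dimension $d\ge3$, for the logarithmic and the double-obstacle potentials. We prove that every finite-energy datum gives rise to infinitely many global weak solutions, with the singular term identified through the usual variational inequality. The solutions satisfy the energy inequality up to an arbitrarily small, prescribed error.

A minimizing movements scheme in the dual norm produces a solution up to a defect in the constraint, and bounds this defect by the energy lost in the limit. We then remove the defect by adding concentrated wave packets. The same construction shows that weak solutions approximate every smooth mass-preserving motion that avoids the pure phases.

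## 1. Introduction

In the classical Cahn–Hilliard theory, the mass flux responds instantly to the chemical potential. For rapid phase transformations the flux is given a relaxation time, and a second time derivative appears in the equation [12]. With the physical constants set to one, the model in a bounded domain $\Omega\subset\mathbb R^d$ reads

$$
\begin{aligned}
\partial_t^2u+\partial_tu-\Delta w&=0&&\text{in }(0,\infty)\times\Omega,\\
w&=-\Delta u+F'(u)&&\text{in }(0,\infty)\times\Omega,\\
\partial_{\mathbf n}u=\partial_{\mathbf n}w&=0&&\text{on }(0,\infty)\times\partial\Omega,\\
u(0)=u_0,\quad \partial_tu(0)&=u_1&&\text{in }\Omega.
\end{aligned}\tag{1.1}
$$

The concentration $u$ must stay in $[-1,1]$. The two standard potentials that enforce this are

$$
F_{\log}(r)=\theta\big((1+r)\log(1+r)+(1-r)\log(1-r)\big)-\theta_cr^2,\qquad F_{\rm ob}(r)=I_{[-1,1]}(r)-\theta_cr^2 .
$$

To the best of our knowledge, existence for (1.1) with either potential has been open in three dimensions. It is known when a viscous term $\partial_tu$ is added to the chemical potential [17].

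The difficulty is that both potentials are finite at $\pm1$. Hence $u$ can reach a pure phase with nonzero speed, and $F'(u)$ can only be expected to be a measure. The usual monotonicity argument identifies this measure if the approximate velocities converge strongly. Viscosity gives such convergence, whereas the energy bound does not.

In this paper we prove existence without viscosity. The result has the following features:

- it holds in every dimension $d\ge3$ and for all times;
- the data only need to have finite energy and a mean value in $(-1,1)$;
- the logarithmic and the double-obstacle potentials are treated together;
- the full variational inequality holds, with no defect measure.

### 1.1. Overview of the main results

We write $\partial_tu=\Delta\phi$, so that $w=\partial_t\phi+\phi$ and $\|\nabla\phi\|_{L^2}$ is the $H^{-1}$-norm of $\partial_t u$. The energy is

$$
\mathscr E(u,\phi):=\int_\Omega\Big(\tfrac12|\nabla\phi|^2+\tfrac12|\nabla u|^2+F(u)\Big)\,dx .
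$$

**Metatheorem 1.1.** *Let $d\ge3$ and $\sigma>0$. For every finite-energy datum, (1.1) has infinitely many global weak solutions such that*

$$
\mathscr E(u(t),\phi(t))+\int_0^t\|\nabla\phi\|_{L^2}^2\,ds\le\mathscr E(u_0,\phi_0)+\sigma\qquad\text{for every }t>0.
$$

**Metatheorem 1.2.** *Let $d\ge3$. Every smooth mass-preserving motion with values in $(-1,1)$ and compatible with the boundary conditions is a limit, in $C([0,T];L^2(\Omega))$, of weak solutions with the same initial datum and uniformly bounded energy.*

The rigorous statements are Theorems 3.2 and 3.3. The second one shows that the class of weak solutions is not closed under the convergence provided by the energy bound.

We do not obtain the energy inequality with $\sigma=0$, and we do not claim that our solutions are limits of the viscous or Yosida approximations.

#### 1.1.1. Scheme of the proof

We start from the method used by Davoli, Gavioli and Lombardini [10] for first-order Cahn–Hilliard systems. One minimizes the Moreau-regularized energy plus a squared dual norm, and controls the singular term by testing the equation with $u$ minus its mean and with the Yosida approximation itself.

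Applied to (1.1), this method gives a *subsolution*: the constraint force is a measure, but part of it may act away from the pure phases. The variational structure bounds this defect by the energy lost in the limit. After a suitable choice of the initial velocity, the defect is therefore small for short times.

We smooth the subsolution for $t>0$ and then move the misplaced force onto thin wave packets, whose crests are closer to the pure phases. The packets are almost resonant for $\partial_t^2+\Delta^2$. For $d\ge3$ the resonant response dominates the static one, which has the wrong sign. Each step reduces the defect at a proportional cost in energy, so the iteration converges strongly. Finally, we continue the resulting local solutions to all times.

### 1.2. Related literature on Cahn–Hilliard problems with inertia

For potentials of polynomial type, (1.1) was studied in [13] in two dimensions and in [14] in three dimensions. The closest result for singular potentials is that of Scala and Schimperna [17] on the viscous equation. Our notion of solution is the analogue, in the energy space of (1.1), of the one used there and in [2] for the strongly damped wave equation.

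For wave equations with an obstacle, a second-order minimizing movements scheme is used in [1] to construct supersolutions. The obstruction to the full variational inequality in the absence of viscosity is discussed in [8].

The passage from subsolutions to solutions follows the philosophy of convex integration [11], which Wiedemann [18] turned into an existence theorem for the Euler equations. The geometry of our packets resembles the intermittent jets of [7], and their spacing is the critical one of Cioranescu and Murat [9]. Measuring the failure of an inclusion by a nonnegative functional goes back to Brezis and Ekeland [4]. The $L^1$ bound for the constraint force comes from [15], and our choice of the initial velocity is Moreau's inelastic impact law [16].

## 2. Preliminaries and assumptions

### 2.1. The functional setting

Throughout, $d\ge3$ and $\Omega\subset\mathbb R^d$ is bounded, connected and smooth. We set $H:=L^2(\Omega)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and $V:=H^1(\Omega)$. We denote by $\mathfrak m$ the mean value and by $\Delta:V\to V'$ the Neumann Laplacian, and we put $\|\Delta f\|_*:=\|\nabla f\|$. For pairs $\psi=(u,\phi)$ we write $\|\psi\|^2=\|u\|^2+\|\phi\|^2$, and similarly for $\nabla\psi$.

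The Neumann heat semigroup $S_\delta:=e^{\delta\Delta}$ has a smooth, symmetric, strictly positive kernel of unit mass on $\overline\Omega\times\overline\Omega$. It is strongly continuous on $V$, and

$$
\|\nabla S_\delta f\|\le\|\nabla f\|,\qquad\|\Delta S_\delta f\|\le\delta^{-1/2}\|\nabla f\|,\qquad\|f-S_\delta f\|_{V'}\le C\delta\|\nabla f\|.\tag{2.1}
$$

### 2.2. Assumptions on the potential and on the data

**Hypothesis 2.1.** We assume that $F=\Gamma+\Pi$, and that:

1. for some $\theta\ge0$, $\Gamma(r)=\theta\big((1+r)\log(1+r)+(1-r)\log(1-r)\big)$ on $[-1,1]$, and $\Gamma=+\infty$ elsewhere;
2. $\pi:=\Pi'$ is Lipschitz continuous;
3. the datum $\psi_0=(u_0,\phi_0)\in V\times V$ satisfies $|u_0|\le1$ and $m:=\mathfrak m(u_0)\in(-1,1)$.

The case $\theta=0$ is the double obstacle. The initial velocity $u_1=\Delta\phi_0$ is an arbitrary element of $V'$ with zero mean.

We define

$$
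\gamma_\pm(r):=\theta\log\frac2{1\mp r},\qquad\gamma:=\gamma_+-\gamma_-,\qquad b(r):=(1-r)\gamma_+(r)+(1+r)\gamma_-(r),
$$

all identically zero if $\theta=0$. The functions $\gamma_\pm$ are convex and nonnegative, $\gamma=\Gamma'$ in $(-1,1)$, and $b=2\theta\log2-\Gamma$ is continuous on $[-1,1]$. If $\gamma(r)$ is finite and $|v|\le1$, the convexity of $\Gamma$ gives

$$
(1-v)\gamma_+(r)+(1+v)\gamma_-(r)=b(r)-\gamma(r)(v-r)\ge b(r)+\Gamma(r)-\Gamma(v).\tag{2.2}
$$

### 2.3. Subsolutions

For $0<T\le\infty$, let $\mathcal X_T$ be the set of nonnegative $\chi\in C^1_c([0,T))$, and let

$$
\mathcal V_T:=\{v\in L^2_{\rm loc}([0,T);V):\ \partial_tv\in L^2_{\rm loc}([0,T);V')\}\subset C([0,T);H).
$$

A *trajectory* with datum $\psi_0$ is a pair $\psi=(u,\phi)\in L^\infty_{\rm loc}([0,T);V\times V)$ such that $|u|\le1$, $\partial_tu=\Delta\phi$ and $u(0)=u_0$. In particular, $u\in\mathcal V_T$ and $\mathfrak m(u(t))=m$.

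Its *reaction* $\zeta$ acts on functions $v\in\mathcal V_T$ vanishing near $T$ by

$$
\langle\zeta,v\rangle:=\int_0^T\Big(-\langle\partial_tv,\phi\rangle+(\phi-\pi(u),v)-(\nabla u,\nabla v)\Big)dt-(\phi_0,v(0)).\tag{2.3}
$$

This is the weak form of $\zeta=\partial_t\phi+\phi+\Delta u-\pi(u)$, with $\phi(0)=\phi_0$ and $\partial_{\mathbf n}u=0$. For $\chi\in\mathcal X_T$ we have

$$
\langle\zeta,\chi u\rangle=\int_0^T\Big(-\chi'(\phi,u)+\chi\big(\|\nabla\phi\|^2-\|\nabla u\|^2+(\phi-\pi(u),u)\big)\Big)dt-\chi(0)(\phi_0,u_0).\tag{2.4}
$$

**Definition 2.2 (Subsolution).** Let $0\le g\in L^1_{\rm loc}([0,T))$. A trajectory is a *subsolution with defect $g$* if there are Radon measures $\mu^\pm\ge\gamma_\pm(u)$ on $[0,T)\times\overline\Omega$ such that $\zeta=\mu^+-\mu^-$ on $C^1$ test functions and, with $\nu:=\mu^++\mu^-$,

$$
\int\chi\,d\nu\le\langle\zeta,\chi u\rangle+\iint\chi\,b(u)\,dx\,dt+\int\chi g\,dt\qquad\text{for every }\chi\in\mathcal X_T.\tag{2.5}
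$$

It is *exact* if $g=0$.

For $T<\infty$, we call a trajectory *regular* if:

- it is smooth on $(0,T)\times\overline\Omega$, with $|u|<1$ there and $\partial_{\mathbf n}u=\partial_{\mathbf n}\phi=0$;
- it is bounded in $V\times V$, and $\|\psi(t)-\psi_0\|\to0$ as $t\to0$;
- the function $g_\psi$ below is bounded on $(0,T)$.

Here

$$
g_\psi(t):=\int_\Omega(|\xi|-\xi u)\,dx,\qquad\xi:=\partial_t\phi+\phi+\Delta u-\pi(u)-\gamma(u).\tag{2.6}
$$

**Lemma 2.3.** *Let $T<\infty$.*

1. *Let $\psi$ be a subsolution on $[0,T)$ with $\|\nabla\psi\|\le R$ and $g\in L^1(0,T)$. Then the mass of $\nu$ and $\sup_t\|\phi(t)\|_V$ are bounded in terms of $R$, $T$, $m$, $\|\phi_0\|_V$ and $\|g\|_{L^1}$. Moreover, $\phi$ has one-sided limits at every time, strongly in $H$ and weakly in $V$.*
2. *If such a subsolution is exact and is continued by an exact subsolution with datum $\psi(T^-)$, the result is an exact subsolution.*
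3. *Let $\psi_n$ be subsolutions with the same datum, bounded in $L^\infty(0,T;V\times V)$, with defects tending to zero in $L^1(0,T)$. If $\psi_n\to\psi$ in $L^2(0,T;V\times V)$, then $\psi$ is an exact subsolution.*
4. *A regular trajectory is a subsolution with defect $g_\psi$.*

*Proof.* (1) Let $\chi\in\mathcal X_T$ be nonincreasing with $\chi(0)=1$. Since $|\zeta|\le\nu$, (2.5) gives

$$
(1-|m|)\int\chi\,d\nu\le\langle\zeta,\chi(u-m)\rangle+C.
$$

As $u-m$ has zero mean, the pairing involves only $\phi-\mathfrak m(\phi)$, and so it is bounded. This bounds $\nu$. By (2.3), $\mathfrak m(\phi)$ solves a linear ODE whose source is a finite measure, and $t\mapsto(\phi(t),v)$ has bounded variation for every smooth $v(x)$. The remaining claims follow.

(2) Multiply the test functions in (2.3) and (2.5) by cutoffs increasing to the indicator of $[0,T)$. This produces the boundary terms $(\phi(T^-),v(T))$ and $\chi(T)(\phi(T^-),u(T))$, which cancel the initial terms of the continuation.

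(3) By (1), the measures $\mu_n^\pm$ converge weakly-star along a subsequence. Fatou's lemma gives $\mu^\pm\ge\gamma_\pm(u)$, and (2.3)–(2.5) pass to the limit.

(4) With $\mu^\pm:=\gamma_\pm(u)+\xi^\pm$ we have $\nu-\zeta u-b(u)=|\xi|-\xi u$ pointwise. Thus $\psi$ is a subsolution on $[t_0,T)$ for every $t_0>0$. By (1), $\nu$ is integrable up to $t=0$, and we let $t_0\to0$. ∎

We always choose the representative of $\phi$ that is right-continuous in $H$.

## 3. Weak solutions with no-flux boundary conditions

### 3.1. Main results

**Definition 3.1 (Solution to the inertial Cahn–Hilliard system).** A trajectory on $[0,\infty)$ is a *weak solution* to (1.1) if its reaction satisfies

$$
\langle\zeta,\chi(v-u)\rangle+\iint\chi\,\Gamma(u)\,dx\,dt\le\iint\chi\,\Gamma(v)\,dx\,dt\tag{3.1}
$$

for every $\chi\in\mathcal X_\infty$ and every $v\in\mathcal V_\infty$.

Thus $\zeta\in\partial\Gamma(u)$ in the space-time duality of $\mathcal V_\infty$. Velocity jumps are allowed, also at $t=0$, provided they are compatible with (3.1).

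**Theorem 3.2 (Existence and non-uniqueness).** *Let Hypothesis 2.1 be satisfied and let $\sigma>0$. Then (1.1) has infinitely many weak solutions with datum $\psi_0$ such that*

$$
\mathscr E(\psi(t))+\int_0^t\|\nabla\phi\|^2ds\le\mathscr E(\psi_0)+\sigma\qquad\text{for every }t>0.\tag{3.2}
$$

*For these solutions, $\zeta$ is a Radon measure and $\gamma(u)\in L^1((0,T)\times\Omega)$ for every $T>0$. Moreover, $\psi(t)\to(u_0,\phi_*)$ strongly in $V\times V$ as $t\to0$, where $\phi_*$ is defined in (3.8). If $|u_0|<1$ almost everywhere, then $\phi_*=\phi_0$.*

**Theorem 3.3 (Flexibility).** *Let $F$ be as in Hypothesis 2.1. Let $\bar\psi=(\bar u,\bar\phi)$ be smooth on $[0,T]\times\overline\Omega$, with $\partial_t\bar u=\Delta\bar\phi$, $\partial_{\mathbf n}\bar u=\partial_{\mathbf n}\bar\phi=0$ and $|\bar u|<1$. For every $\varepsilon\in(0,1)$ there is a weak solution $\psi$ with datum $\bar\psi(0)$ such that*

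$$\sup_{0<t<T}\|\psi(t)-\bar\psi(t)\|\le\varepsilon,$$

*and its energy is bounded independently of $\varepsilon$.*

Both theorems are proved by constructing exact subsolutions, which is enough by the following lemma.

**Lemma 3.4.** *An exact subsolution on $[0,\infty)$ is a weak solution.*

*Proof.* We may assume that $|v|\le1$. We may also assume that $v$ is smooth, after reflecting it across $t=0$, mollifying in time and applying $S_\delta$. By (2.2),

$$
\begin{aligned}
\langle\zeta,\chi v\rangle&=\int\chi\,d\nu-\int\chi(1-v)\,d\mu^+-\int\chi(1+v)\,d\mu^-\\
&\le\int\chi\,d\nu-\iint\chi\big(b(u)+\Gamma(u)-\Gamma(v)\big)\,dx\,dt .
\end{aligned}
$$

Together with (2.5), this gives (3.1). ∎

### 3.2. Proof of Theorem 3.2

The proof is divided into eight steps.

**Step 1: time-discretization.** Fix $\tau>0$ and set $(u^0,\phi^0):=\psi_0$. Let $\Gamma_\lambda$ be the Moreau regularization of $\Gamma$. Given $(u^{j-1},\phi^{j-1})$, we minimize

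$$
\frac{\|u-u^{j-1}-\tau\Delta\phi^{j-1}\|_*^2}{2\tau^2}+\frac{\|u-u^{j-1}\|_*^2}{2\tau}+\frac12\|\nabla u\|^2+\int_\Omega\big(\Gamma_\lambda(u)+\pi(u^{j-1})u\big)\,dx
$$

among $u\in V$ with mean $m$. The functional is strictly convex and coercive. Comparison with $u^{j-1}$ shows that its minimizer $u_\lambda$ is bounded in $V$ as $\lambda\to0$.

Define $\phi_\lambda$ by $\tau\Delta\phi_\lambda=u_\lambda-u^{j-1}$, and choose its mean so as to absorb the Lagrange multiplier. The Euler–Lagrange equation is then

$$
\frac{\phi_\lambda-\phi^{j-1}}\tau+\phi_\lambda=-\Delta u_\lambda+\Gamma_\lambda'(u_\lambda)+\pi(u^{j-1}).
$$

By convexity, $\Gamma_\lambda'(r)(r-m)\ge(1-|m|)|\Gamma_\lambda'(r)|-\Gamma(1)$. Testing with $u_\lambda-m$ therefore bounds $\Gamma_\lambda'(u_\lambda)$ in $L^1(\Omega)$, and hence bounds the mean of $\phi_\lambda$. Testing with $\Gamma_\lambda'(u_\lambda)$ then bounds this function in $H$, because $\Gamma_\lambda'$ is monotone.

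We let $\lambda\to0$ and use the strong-weak closure of maximal monotone graphs [3]. We obtain $u^j,\phi^j\in V$ and $\zeta^j\in H$, with $\zeta^j\in\partial\Gamma(u^j)$ almost everywhere, such that

$$
u^j-u^{j-1}=\tau\Delta\phi^j,\qquad\zeta^j=\frac{\phi^j-\phi^{j-1}}\tau+\phi^j+\Delta u^j-\pi(u^{j-1}).\tag{3.3}
$$

Set $\mu^{\pm,j}:=\gamma_\pm(u^j)+(\zeta^j-\gamma(u^j))^\pm$. The inclusion $\zeta^j\in\partial\Gamma(u^j)$ implies

$$
\nu^j:=\mu^{+,j}+\mu^{-,j}=\zeta^ju^j+b(u^j).\tag{3.4}
$$

**Step 2: convergence as $\tau\to0$.** We test (3.3) with $u^j-u^{j-1}$. The error due to $\pi$ is absorbed by means of the inequality $\|u^j-u^{j-1}\|^2\le\tau\|\nabla\phi^j\|\|\nabla(u^j-u^{j-1})\|$. We find

$$
\mathscr E(u^j,\phi^j)+\tfrac12\|\nabla(\phi^j-\phi^{j-1})\|^2+\tau(1-C\tau)\|\nabla\phi^j\|^2\le\mathscr E(u^{j-1},\phi^{j-1}).\tag{3.5}
$$

For a constant $c$, testing with $u^j-c$ gives

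$$
\begin{aligned}
(\zeta^j,u^j-c)={}&\frac{(\phi^j,u^j-c)-(\phi^{j-1},u^{j-1}-c)}\tau+(\nabla\phi^{j-1},\nabla\phi^j)\\
&-\|\nabla u^j\|^2+(\phi^j-\pi(u^{j-1}),u^j-c).
\end{aligned}\tag{3.6}
$$

Take $c=m$ and sum over $j$. By (3.4), $\tau\sum_{j\tau\le T}\|\nu^j\|_{L^1}\le C(T)$. By (3.3), the means of $\phi^j$ are then bounded for $j\tau\le T$.

Along a subsequence and on bounded time intervals, the piecewise constant interpolants satisfy:

- $u_\tau\to u$ uniformly in $H$;
- $(u_\tau,\phi_\tau)\to(u,\phi)$ weakly-star in $L^\infty(V\times V)$;
- $\mu_\tau^\pm\to\mu^\pm$ weakly-star as measures, and $\mu^\pm\ge\gamma_\pm(u)$ by Fatou's lemma;
- $\|\nabla\phi_\tau\|^2\to\|\nabla\phi\|^2+g$ weakly-star in $L^\infty$, for some $g\ge0$.

The equations (3.3) pass to the limit, so $\psi=(u,\phi)$ is a trajectory with reaction $\mu^+-\mu^-$. By (3.5), the interpolant of $(\nabla\phi^{j-1},\nabla\phi^j)$ has the same limit as $\|\nabla\phi_\tau\|^2$.

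Now multiply (3.6), with $c=0$, by $\tau\chi(j\tau)$ and sum by parts. Using (3.4), (2.4) and the lower semicontinuity of $\|\nabla u\|^2$, we obtain (2.5). Hence $\psi$ is a subsolution with defect $g$, and (3.5) yields

$$
\mathscr E(\psi(t))+\tfrac12g(t)+\int_0^t\|\nabla\phi\|^2ds\le\mathscr E(\psi_0)\qquad\text{for a.e. }t>0.\tag{3.7}
$$

**Step 3: strong continuity at the initial time.** Consider the closed convex cone

$$\mathcal N:=\{f\in V:fu_0=|f|\text{ a.e.}\}.$$

Its elements vanish on $\{|u_0|<1\}$. This set has positive measure, since $u_0\in V$ and $|m|<1$. By Poincaré's inequality there is a unique

$$
\phi_*:=\operatorname{argmin}\{\|\nabla\phi\|:\phi\in\phi_0+\mathcal N\}.\tag{3.8}
$$

Set $\psi_*:=(u_0,\phi_*)$, so that $\mathscr E(\psi_*)\le\mathscr E(\psi_0)$. An exact subsolution with datum $\psi_*$ is also one with datum $\psi_0$: it suffices to add $\delta_{t=0}\otimes(\phi_*-\phi_0)^\pm$ to $\mu^\pm$.

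From now on, $\psi$ denotes the subsolution of Step 2 with datum $\psi_*$. Let $f:=\phi(0^+)-\phi_*$. Letting $\chi$ decrease to the indicator of $\{0\}$ in (2.3) and (2.5), we get

$$
\|f\|_{L^1}\le\nu(\{0\}\times\overline\Omega)\le(f,u_0).
$$

Thus $f\in\mathcal N$, and so $\phi(0^+)\in\phi_0+\mathcal N$. On the other hand, (3.7) and lower semicontinuity give $\|\nabla\phi(0^+)\|\le\|\nabla\phi_*\|$. Hence $\phi(0^+)=\phi_*$. Using (3.7) once more,

$$
\psi(t)\to\psi_*\ \text{ strongly in }V\times V,\qquad\operatorname*{ess\,sup}_{(0,t)}g\to0\qquad\text{as }t\to0.\tag{3.9}
$$

**Step 4: regularization.** For $\kappa,t\in(0,1]$ let $\delta:=\kappa t^3$ and $S:=S_\delta$. Fix a probability density $\eta\in C_c^\infty(0,1)$. For a function or a measure $f$ and a weight $q(t,s)$, write

$$
[qf](t):=\int_0^1q(t,s)f(t+s\delta)\,\eta(s)\,ds .
$$

With $h:=1+s\delta'\ge1$, we define $\psi^\kappa=(u^\kappa,\phi^\kappa)$ by

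$$
u^\kappa:=S[u],\qquad\phi^\kappa:=S\big[h\phi+\delta'(u-m)\big].
$$

These functions are smooth for $t>0$, satisfy the Neumann conditions, and solve $\partial_tu^\kappa=\Delta\phi^\kappa$. Also $|u^\kappa|<1$, because the heat kernel is positive and $|m|<1$.

In this step, $o(1)$ refers to $t\to0$ and is uniform in $\kappa$. We claim that

$$
\|\psi^\kappa(t)-\psi_*\|_{V\times V}+g_{\psi^\kappa}(t)=o(1).\tag{3.10}
$$

The first term is $o(1)$ by (3.9). For the second, differentiation gives

$$
\partial_t\phi^\kappa+\phi^\kappa+\Delta u^\kappa-\pi(u^\kappa)=S[h^2\zeta]+R,
$$

where

$$
\begin{aligned}
R={}&\delta''S[s\phi+u-m]+\delta'\Delta\big(S[h\phi]+\phi^\kappa\big)-\Delta S[(h^2-1)u]\\
&+\big(\phi^\kappa-S[h^2\phi]\big)+\big(S[h^2\pi(u)]-\pi(u^\kappa)\big).
\end{aligned}
$$

Since $\delta''\le6t$ and $\delta'\delta^{-1/2}\le3\sqrt t$, it follows from (2.1) and (3.9) that $\|R\|=o(1)$.

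By Jensen's inequality and $h\ge1$, the functions $A^\pm:=S[h^2\mu^\pm]-\gamma_\pm(u^\kappa)$ are nonnegative. The function $\xi$ associated with $\psi^\kappa$ in (2.6) equals $A^+-A^-+R$. Therefore

$$
|\xi|-\xi u^\kappa\le A^+(1-u^\kappa)+A^-(1+u^\kappa)+2|R|=S[h^2\nu]-S[h^2\zeta]\,u^\kappa-b(u^\kappa)+2|R|.
$$

Fix $t$. Let $v:=Su^\kappa(t)$, and define $\chi\in C_c^\infty(t,t+\delta)$ by $\chi(t+s\delta):=h^2\eta(s)/\delta$. Then $\int\chi=1+o(1)$ and $\int|\chi'|\le C/\delta$. Integrating the last inequality over $\Omega$ and using (2.5) and (3.9), we get

$$
g_{\psi^\kappa}(t)\le\langle\zeta,\chi(u-v)\rangle+o(1).
$$

On the support of $\chi$ we have $\|u-v\|_V=o(1)$. We also have $\|u-v\|_{V'}\le C\delta$ there, by (2.1) and because $u$ is Lipschitz in time with values in $V'$. Finally,

$$\int\chi'(\phi_*,u-v)=\int\chi(\nabla\phi,\nabla\phi_*).$$

Hence (2.3) gives

$$
\langle\zeta,\chi(u-v)\rangle=-\int\chi'\,(\phi-\phi_*,u-v)+\int\chi\,(\nabla\phi,\nabla(\phi-\phi_*))+o(1).
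$$

Both integrals are $o(1)$ by (3.9), which proves (3.10). In particular, $\psi^\kappa$ is a regular trajectory with datum $\psi_*$.

**Step 5: reduction of the defect.** We need the following functions, which are constructed in Appendix A. Norms and mean values in the next lemma refer to the unit cube, and all statements are uniform in $t$.

**Lemma 3.5.** *There are $\beta,C_0>0$, depending only on $d\ge3$, with the following property. For every $\Lambda>0$ there are smooth functions $\Theta_n,\varrho_n$ on $\mathbb R\times\mathbb R^d$, $1/n$-periodic in each space variable, such that, with $z_n:=\Delta\Theta_n$:*

1. *$(\partial_t^2+\Delta^2)\Theta_n=\Lambda(\varrho_n-1)$, where $\varrho_n\ge0$ has mean $1$;*
2. *$|z_n|\le C_0$, and the mean of $\varrho_nz_n$ tends to $\beta$;*
3. *the mean of $|\nabla z_n|^2+|\nabla\partial_t\Theta_n|^2$ is at most $C_0\Lambda$;*
4. *$\Theta_n,\nabla\Theta_n\to0$ uniformly, $D^2\Theta_n,\partial_t\Theta_n\to0$ in $L^2$, and $D^3\Theta_n\to0$ in $L^1$.*

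For a regular trajectory $\psi$ we introduce a second functional,

$$
G_\psi(t):=\int_\Omega\big(\xi^+\Psi(u)+\xi^-\Psi(-u)\big)dx,\qquad\Psi(r):=\frac{1-r}{1+r}.
$$

Replacing $\Psi(r)$ by $1-r$ gives $g_\psi$, so $g_\psi\le2G_\psi$. The pole of $\Psi$ prevents the force from accumulating at the wrong pure phase.

**Lemma 3.6.** *There is $c=c(d)\in(0,1)$ with the following property. Let $\psi$ be a regular trajectory on $(0,T)$, let $I\subset(0,T)$ be a compact interval, and let $\varepsilon>0$. Then there is $\Xi\in C_c^\infty(\operatorname{Int}I\times\Omega)$ such that, with $W:=(\Delta\Xi,\partial_t\Xi)$, the trajectory $\tilde\psi:=\psi+W$ is regular and*

$$
\|W(t)\|\le\varepsilon,\qquad g_{\tilde\psi}(t)+c\|\nabla W(t)\|^2\le g_\psi(t)+\varepsilon\qquad\text{for every }t\in I,\tag{3.11}
$$

$$
\int_{I'}G_{\tilde\psi}\,dt\le(1-c)\int_{I'}G_\psi\,dt+\varepsilon\qquad\text{for every interval }I'\subset I.\tag{3.12}
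$$

*Proof.* Let $\kappa_0:=\min\{1/(4C_0),\beta/(32C_0^2)\}$, and let $O$ be the open subset of $\operatorname{Int}I\times\Omega$ where $\xi\ne0$. By continuity and Vitali's theorem, we can cover $O$, up to a set of arbitrarily small measure, by finitely many disjoint open cubes $Q_i\subset O$. We choose them so that on $Q_i$ the function $\xi$ has a constant sign $s_i$ and

$$
\tfrac12\kappa_0(1-u^2)\le\alpha_i\le\kappa_0(1-u^2),\qquad\tfrac12|\xi|\le\Lambda_i\alpha_i\le|\xi|
$$

for suitable constants $\alpha_i,\Lambda_i>0$. Take $a_i\in C_c^\infty(Q_i)$ with $0\le a_i\le\alpha_i$, and $a_i=\alpha_i$ outside a set of arbitrarily small measure. We set

$$\Xi:=\sum_is_ia_i\Theta_n^{(i)},$$

where $\Theta_n^{(i)}$ is given by Lemma 3.5 with $\Lambda=\Lambda_i$.

We work in one cube, drop the index $i$, and write $y:=su$. Below, $o(1)$ refers to $n\to\infty$ and is uniform in $t$. By Lemma 3.5(4),

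$$
s\tilde u=y+az_n+o(1)\ \text{ uniformly},\qquad|az_n|\le\tfrac12(1-|y|).
$$

Hence $\tilde u$ stays in a fixed compact subset of $(-1,1)$, and $\tilde\psi$ is regular for large $n$. Moreover, $\|W\|=o(1)$.

By (2.6), the function $\xi$ changes by

$$(\partial_t^2+\Delta^2)\Xi+\partial_t\Xi-\big((\pi+\gamma)(\tilde u)-(\pi+\gamma)(u)\big).$$

Properties (1) and (4) of Lemma 3.5 then give

$$
s\tilde\xi=(|\xi|-\Lambda a)+\Lambda a\varrho_n+o(1)\qquad\text{in }L^1(\Omega),
$$

and both principal terms are nonnegative.

Let $\Phi$ be either $1-r$ or $\Psi$. Integrating over a time slice of the cube, and using that $z_n$ is bounded and tends to zero in $L^1$, we find

$$
\int\big(\tilde\xi^+\Phi(\tilde u)+\tilde\xi^-\Phi(-\tilde u)\big)dx=\int\big((|\xi|-\Lambda a)\Phi(y)+\Lambda a\varrho_n\Phi(y+az_n)\big)dx+o(1).
$$

By periodicity, $\varrho_n$ and $\varrho_nz_n$ converge weakly-star as measures to $1$ and $\beta$, uniformly in $t$. By Taylor's formula, the right-hand side is thus at most

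$$
\int|\xi|\Phi(y)\,dx+\int\Lambda a^2\Big(\beta\Phi'(y)+\tfrac12C_0^2\,a\max\Phi''\Big)dx+o(1),\tag{3.13}
$$

where the maximum is taken over $|r-y|\le\frac12(1-|y|)$.

For $\Phi=1-r$, the second integral equals $-\beta\int\Lambda a^2dx$. By Lemma 3.5(3)–(4), the cube contributes at most $C_0\int\Lambda a^2dx+o(1)$ to $\|\nabla W\|^2$. Summing over the cubes gives (3.11) for any $c\le\beta/C_0$.

For $\Phi=\Psi$ we have

$$\Psi'(y)=-\frac{2}{(1+y)^{2}},\qquad \max\Psi''\le\frac{32}{(1+y)^{3}},\qquad a\le2\kappa_0(1+y).$$

The second integrand in (3.13) is therefore at most $-\beta\Lambda a^2(1+y)^{-2}\le0$. Where $a=\alpha$, it is at most $-\frac14\beta\kappa_0|\xi|\Psi(y)$. The rest of $O$ has arbitrarily small measure, and the integrand of $G_\psi$ is bounded on $I\times\overline\Omega$. This proves (3.12) for any $c\le\beta\kappa_0/4$. ∎

**Step 6: removal of the defect.** We now iterate Lemma 3.6.

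**Proposition 3.7.** *Let $\bar\psi$ be a regular trajectory on $(0,T)$ and let $\varepsilon>0$. Then there are an exact subsolution $\hat\psi$ on $[0,T)$, with the same datum, and a continuous function $e:[0,T]\to[0,\varepsilon]$ with $e(0)=e(T)=0$, such that for every $t\in(0,T)$*

$$
\|\hat\psi(t)-\bar\psi(t)\|\le e(t),\qquad\|\nabla(\hat\psi-\bar\psi)(t)\|^2\le c^{-1}g_{\bar\psi}(t)+e(t).\tag{3.14}
$$

*Proof.* Let $I_n$, $n\ge1$, be compact intervals increasing to $(0,T)$. Let $e_n:[0,T]\to[0,1]$ be continuous, equal to $1$ on $I_n$, and zero at $0$ and $T$. Put $\varepsilon_n:=2^{-n}\varepsilon/(c^{-1}+2)$ and $\bar e:=\sum_n\varepsilon_ne_n$.

Starting from $\psi^{(0)}:=\bar\psi$, we define $\psi^{(n)}:=\psi^{(n-1)}+W_n$ by Lemma 3.6 on $I_n$, with tolerance at most $\varepsilon_n$. Since $(\nabla W_n,\nabla W_j)=-(W_n,\Delta W_j)$, we can take the tolerance so small that also

$$
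\sum_{j<n}|(\nabla W_n(t),\nabla W_j(t))|\le\varepsilon_ne_n(t).\tag{3.15}
$$

Summing (3.11), we obtain

$$
\sum_j\|W_j\|\le\bar e,\qquad g_{\psi^{(n)}}+c\sum_{j\le n}\|\nabla W_j\|^2\le g_{\bar\psi}+\bar e.\tag{3.16}
$$

By (3.15) and (3.16), the series $\sum_jW_j(t)$ converges in $V\times V$ for every $t$, and its partial sums are uniformly bounded. The limit $\hat\psi$ of $\psi^{(n)}$ satisfies (3.14) with $e:=(c^{-1}+2)\bar e$. By dominated convergence, $\psi^{(n)}\to\hat\psi$ in $L^2(0,T;V\times V)$.

For a fixed compact interval $I'\subset(0,T)$, (3.12) applies at all late steps. Hence $\int_{I'}G_{\psi^{(n)}}\to0$. The defects $g_{\psi^{(n)}}\le2G_{\psi^{(n)}}$ are uniformly bounded by (3.16), so they tend to zero in $L^1(0,T)$. We conclude by Lemma 2.3(3)–(4). ∎

**Step 7: local in time solutions.** We claim that for every datum $\psi_0$ and every $\sigma>0$ there are $T\in(0,1]$ and infinitely many exact subsolutions $\hat\psi$ on $[0,T)$ such that $\hat\psi(t)\to\psi_*$ in $V\times V$ as $t\to0$, and

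$$
\mathscr E(\hat\psi(t))+\int_0^t\|\nabla\hat\phi\|^2ds<\mathscr E(\psi_0)+\sigma\qquad\text{for }0<t<T,\tag{3.17}
$$

$$
\mathscr E(\hat\psi(T^-))+\int_0^T\|\nabla\hat\phi\|^2ds<\mathscr E(\psi_0)+\sigma T.\tag{3.18}
$$

Apply Proposition 3.7 to $\psi^\kappa$ on $(0,T)$, with $\varepsilon\le T$. By (3.10) and (3.14), we have $\hat\psi(t)\to\psi_*$ as $t\to0$, and $\hat\psi(T^-)=\psi^\kappa(T)$. Moreover, $\sup_{t<T}\|\hat\psi(t)-\psi_*\|_{V\times V}\to0$ as $T\to0$, uniformly in $\kappa$. The same is true of $\psi$, by (3.9). We can therefore fix $T$ so small that, for every $\kappa$, (3.17) holds and

$$
\int_0^T\|\nabla\hat\phi\|^2ds\le\int_0^T\|\nabla\phi\|^2ds+\tfrac12\sigma T.
$$

Next we let $\kappa\to0$. By (2.1), convexity, (3.7) and the continuity of $t\mapsto\int_\Omega F(u(t))\,dx$,

$$
\limsup_{\kappa\to0}\mathscr E(\psi^\kappa(T))+\int_0^T\|\nabla\phi\|^2ds\le\mathscr E(\psi_*).
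$$

Thus (3.18) holds for small $\kappa$.

To obtain infinitely many solutions, fix a nonzero $\Xi\in C_c^\infty((0,T)\times\Omega)$. Repeat the construction starting from $\psi^\kappa+\lambda(\Delta\Xi,\partial_t\Xi)$, with $\varepsilon=\lambda^2$. The defect of the starting trajectory changes by $O(\lambda)$, so the estimates above persist for small $\lambda>0$. The resulting solutions satisfy

$$\sup_t\|\hat u-u^\kappa\|=\lambda\sup_t\|\Delta\Xi\|+O(\lambda^2),$$

so infinitely many of them are distinct.

**Step 8: global in time solutions.** Consider the exact subsolutions $\hat\psi$ on intervals $[0,T)$, $T\le\infty$, that satisfy (3.2) for $t<T$ and, if $T<\infty$, also

$$
\mathscr E(\hat\psi(T^-))+\int_0^T\|\nabla\hat\phi\|^2ds\le\mathscr E(\psi_0)+\sigma(1-e^{-T}).\tag{3.19}
$$

We order them by extension. By Lemma 2.3(1) and lower semicontinuity, the union of a chain belongs to the same class.

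If $T<\infty$, apply Step 7 with datum $\hat\psi(T^-)$ and with $\sigma e^{-T-1}$ in place of $\sigma$. By Lemma 2.3(2), this extends $\hat\psi$ by some time $T'\in(0,1]$. The extension satisfies (3.2). It also satisfies (3.19), because $T'/e\le1-e^{-T'}$. Hence maximal elements have $T=\infty$.

Step 7, with $\sigma/e$ in place of $\sigma$, provides infinitely many initial pieces, distinct on a common interval. By Zorn's lemma each of them has a maximal extension, which is a weak solution by Lemma 3.4. The bounds on $\zeta$ and $\gamma(u)$ follow from Lemma 2.3(1). If $|u_0|<1$ almost everywhere, then $\mathcal N=\{0\}$ and $\phi_*=\phi_0$. This proves Theorem 3.2. ∎

### 3.3. Proof of Theorem 3.3

The pair $\bar\psi$ is a regular trajectory on $(0,T)$. Proposition 3.7 gives an exact subsolution on $[0,T)$ within distance $\varepsilon$ of it. By (3.14), its energy is bounded independently of $\varepsilon$, and its left limit at $T$ is $\bar\psi(T)$. We continue it by one of the global exact subsolutions constructed above, with this datum and $\sigma=1$. Lemmas 2.3(2) and 3.4 conclude the proof. ∎

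## Appendix A. Proof of Lemma 3.5

We use the convention $\hat f(p)=\int f(x)e^{-ip\cdot x}dx$ and write $p=(p_1,p')$.

**Step 1: a train of packets.** Fix a Schwartz function $B_0\ge0$ with $\int B_0=1$ and with $\hat B_0$ supported in the unit ball. For an integer $J\ge2$, set $k:=1/(8J^2)$ and define $B\ge0$ by

$$\hat B(p):=\hat B_0\big(4p_1/k,\;p'/(Jk)\big).$$

Let $f_l:=1-|l|/(J+1)$ be the Fejér coefficients. We define

$$
Z(t,x):=B(x)\Big(\sum_{|l|\le J}f_le^{ilk(x_1-2t)}\Big)\Big(1+\cos\big(x_1-(1+2k)t\big)\Big)\ge0 .
$$

This is a finite sum $\sum_jc_jB(x)e^{i(k_jx_1-\omega_jt)}$ of modes of two types:

- *slow modes*, with $(k_j,\omega_j)=(lk,2lk)$ and $c_j=f_l$;
- *fast modes*, with $(k_j,\omega_j)=\pm(1+lk,\,1+2k+2lk)$ and $c_j=f_l/2$.

Their spatial spectra are pairwise disjoint and lie in $\{|p|\le2\}$. Only the *static mode*, that is the slow mode with $l=0$, has the origin in its spectrum. In particular, $\int Z(t,x)\,dx=1$.

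We solve $(\partial_t^2+\Delta^2)Y=Z$ for $p\ne0$ by

$$
\hat Y(t,p):=\sum_jc_j\frac{\hat B(p-k_je_1)}{|p|^4-\omega_j^2}\,e^{-i\omega_jt}.
$$

For $|l|\le J$, $|q_1|\le k/4$ and $|q'|\le Jk$ we have $(lk+q_1)^2+|q'|^2\le5J^2k^2=5k/8$. This has two consequences.

On the spectrum of a nonstatic slow mode, $|p|^2\le5k/8<|\omega_j|$.

On the spectrum of a fast mode, write $\pm p=(1+lk+q_1,q')$. Then

$$
|\omega_j|-|p|^2=2k-2q_1-(lk+q_1)^2-|q'|^2\in\big[\tfrac78k,\tfrac52k\big],\qquad|\omega_j|\le2|p|^2 .
$$

Hence the only singularity of $\hat Y$ is the static term $\hat B(p)|p|^{-4}$. The rest of $\hat Y$ is a finite combination of functions in $C_c^\infty$ with coefficients $e^{-i\omega_jt}$.

**Step 2: the sign of the response.** Define

$$
\beta:=(2\pi)^{-d}\sum_jc_j^2\int|\hat B(p-k_je_1)|^2\frac{|p|^2}{\omega_j^2-|p|^4}\,dp .
$$

We show that $\beta>0$ for large $J$.

The nonstatic slow modes give positive terms. For the fast modes the fraction is at least $2/(15k)$, and $\sum_lf_l^2\ge J/2$. Their total contribution to the sum is thus at least $\frac J{30k}\|\hat B\|_{L^2}^2$.

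The static term is negative, and

$$
\int\frac{|\hat B|^2}{|p|^2}\,dp\le\frac Ck\|\hat B\|_{L^2}^2\int_{|q|<1}\frac{dq}{|q'|^2+q_1^2/(16J^2)}\le\frac{C\log J}k\|\hat B\|^2_{L^2},
$$

where the last inequality uses $d\ge3$. We fix $J$ so large that $\beta>0$.

**Step 3: periodization.** Given $\Lambda$ and $n$, set

$$M:=(n^2/\Lambda)^{1/(d-2)},\qquad r:=1/(nM).$$

Then $M\to\infty$, $r\to0$ and $r^{-2}M^{-d}=\Lambda$. With sums over $p\in\frac{2\pi}M\mathbb Z^d$, we define

$$
\Theta_n(t,x):=r^2M^{-d}\sum_{p\ne0}\hat Y(t/r^2,p)e^{ip\cdot x/r},\qquad\varrho_n(t,x):=\sum_p\hat Z(t/r^2,p)e^{ip\cdot x/r}.
$$

These functions are real, smooth and $1/n$-periodic in space. By Poisson's formula,

$$\varrho_n(t,x)=M^d\sum_{y\in M\mathbb Z^d}Z(t/r^2,x/r+y)\ge0.$$

Property (1) follows by differentiation.

Since $d\ge3$, we have

$$
M^{-d}\sum_{0<|p|\le\epsilon}|p|^{-2}\le C\epsilon^{d-2}\qquad\text{for all }M,\epsilon>0.\tag{A.1}
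$$

Moreover, $|\hat Y|\le C|p|^{-4}$ and $|\partial_t\hat Y|\le C$, and both vanish for $|p|>2$. Thus (A.1) gives $|z_n|\le C$.

By Parseval's identity and the disjointness of the spectra, the mean of $\varrho_nz_n$ does not depend on $t$ and is a Riemann sum for $\beta$. It converges to $\beta$, because (A.1) controls the terms near the origin. This proves (2).

Parseval's identity also bounds the mean of $|D^3\Theta_n|^2+|\nabla\partial_t\Theta_n|^2$ by

$$
\Lambda M^{-d}\sum_{p\ne0}\big(|p|^6|\hat Y|^2+|p|^2|\partial_t\hat Y|^2\big)\le C\Lambda ,
$$

which proves (3).

It remains to check (4). Since $|p|\ge2\pi/M$ in the sum, (A.1) gives $|\Theta_n|\le C/n^2$ and $|\nabla\Theta_n|\le C/n$. Poincaré's inequality on cells of side $1/n$ shows that $D^2\Theta_n$ and $\partial_t\Theta_n$ tend to zero in $L^2$.

Finally, split $\hat Y$ by a smooth cutoff into a part supported in $\{|p|\le\epsilon\}$ and a part vanishing near the origin. By (A.1), the first part contributes at most $(C\Lambda\epsilon^{d-2})^{1/2}$ to $\|D^3\Theta_n\|_{L^2}$. The second part is the transform of a Schwartz function, uniformly in time. By Poisson's formula it contributes at most $C_\epsilon r^{-1}M^{-d}=C_\epsilon\Lambda r$ to $\|D^3\Theta_n\|_{L^1}$. Letting $n\to\infty$ and then $\epsilon\to0$ completes the proof. ∎
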